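\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{\mathbb Z}
\def\cK{\mathcal K}
\def\cC{\mathcal C}
\def\ox{\otimes}
\def\one{\mathbf 1}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{aussage}[proposition]{}

\numberwithin{equation}{section}

\begin{document}

\title{On the quantum symmetry of iterated weak wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm exhibited the observable algebra of a weak Hopf spin chain as an
iterated weak wreath product. We prove a converse. Let a C*-algebra with
trivial centre be generated by $*$-subalgebras $S_i$, $i\in\Z$, of bounded
finite dimension, such that non-neighbouring ones commute and
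$S_iS_{i+1}=S_{i+1}S_i$. Then it is the quasi-local algebra of a (possibly
inhomogeneous) fusion spin chain in which each $S_i$ is localized on two
adjacent sites. In the translation invariant case the chain comes from a
single object of a unitary multifusion category, hence from a module over a
finite dimensional weak Hopf algebra. No internal symmetry, state or duality
property is assumed. We derive the same conclusion from a numerical hypothesis:
for a translation invariant chain whose half-line algebras are simple with a
unique trace, it suffices that the dimension of the algebra of $n$ consecutive
sites is $\theta^n$ up to bounded factors. Finally, up to coarse graining and
bounded spread isomorphism, we characterize fusion spin chains as the Haag dual
iterated weak wreath products with trivial centre, and also as the simple Haag
dual chains of finite index.
\end{abstract}
\maketitle

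\section*{Introduction}

In the Hopf spin chains of Nill and Szlach\'anyi \cite{NS}, copies of a finite
dimensional Hopf algebra and of its dual alternate along a line. Distant copies
commute, and neighbouring ones are exchanged by a distributive law. So the
observables in an interval form an iterated wreath product, cf.\ \cite{JLPV}.
Chains based on weak Hopf algebras \cite{Bohm:PhD}, \cite{NSW} require Street's
weak distributive laws \cite{Street}. They motivated B\"ohm's construction in
\cite{Bohm} of iterated weak wreath products, and her description of these
products as the solutions of a factorization problem.

In all these models the quantum symmetry is part of the input. The same is true
of the \emph{fusion spin chains} studied more recently, whose local algebras are
the endomorphism algebras of the tensor powers of an object in a unitary
multifusion category \cite{Jones:DHR}, \cite{JL}, \cite{BJ}. They describe the
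invariant observables of a categorical symmetry \cite{EJ} and the boundaries of
string-net models \cite{JNPW}. This leaves the question of which other spin
chains can be built by iterating weak wreath products, and of how a chain with
a finite quantum symmetry can be recognized from its observables.

We answer these questions for C*-algebras. In an iterated weak wreath product
with nearest neighbour exchange rules, the finite dimensional factors $S_i$
satisfy
\begin{equation*}
[S_i,S_j]=0\quad\text{for }|i-j|\geq 2,\qquad\qquad S_iS_{i+1}=S_{i+1}S_i ,
\tag{$*$}
\end{equation*}
the second relation being an equality of linear spans. We show that if the
dimensions are bounded and the centre is trivial, then $(*)$ alone forces the
generated C*-algebra to be that of a fusion spin chain, in which the $S_i$ are
local. We also show that in a translation invariant chain with simple, uniquely
tracial half-line algebras, the second relation in $(*)$ can be replaced by a
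condition on the growth of dimensions.

The closest earlier result known to us is due to Hataishi, Jaklitsch, Jones and
Yamashita \cite{HJJY}. It is modelled on the theory of completely rational
conformal nets \cite{KLM}. They assume Haag duality and finite index across a
cut, together with two further conditions called charge transporter generation
and local alignment, and prove that the category of DHR bimodules of the chain is
a Drinfeld centre. That is, the chain has the same superselection sectors as a
fusion spin chain. They do not require translation invariance. For simple
translation invariant chains, we dispense with the two further conditions and
identify the chain itself. In our two main theorems, neither Haag duality nor
finite index is a hypothesis.

In Section \ref{sec:fusion} we check that every fusion spin chain is an iterated
weak wreath product, in the manner of the example in \cite[Section 3]{Bohm}.

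In Section \ref{sec:reconstruct} we build a 2-category from the commutants of
the half-line algebras in the trace representation. We give three conditions
under which its hom categories are finite and it reproduces the chain. Half-line
subfactors were used for spin chains in \cite{JL}. The idea that mutual
commutants should give a family of bimodules closed under fusion comes from
Rehren's work on normal inclusions \cite{Rehren}, and our arguments are in the
style of the algebraic theory of depth two \cite{KS}.

The main results are proved by verifying these conditions. This is done for
chains obeying $(*)$ in Section \ref{sec:factorized} (Theorem
\ref{thm:factorized}), and for chains of purely exponential growth in Section
\ref{sec:growth} (Theorem \ref{thm:growth}). The difficulty is to return from
von Neumann algebras to the C*-algebra. The usual tool is Ocneanu's compactness
argument \cite{EK}, but it needs commuting squares, and none are given. We
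replace it by an estimate for the commutant of a chain with finitely many sites
removed, which depends on the number of removed sites but not on their positions.

In Section \ref{sec:characterize} we add Haag duality and obtain necessary and
sufficient conditions for a translation invariant chain to be equivalent to a
fusion spin chain (Theorem \ref{thm:characterize}). An example shows that Haag
duality cannot be omitted from them.

All algebras are complex and unital, and subalgebras share the unit unless
stated otherwise. Positivity is used throughout, and we make no claim over the
general fields allowed in \cite{Bohm}. Associativity and unit constraints of
bicategories are suppressed.

\section{Preliminaries on spin chains}\label{sec:prelim}

In this section we fix the terminology and list the standard facts to be used.
Intervals are intervals of integers. For subspaces $U,W$ of an algebra, $UW$ is
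the linear span of the products.

\begin{aussage}{\bf Chains.}\label{as:chain}
A \emph{chain} is a non-zero C*-algebra $A$ generated by $*$-subalgebras $S_i$,
$i\in\Z$, such that $S_i$ commutes with $S_j$ for $|i-j|\geq 2$, and any
finitely many of the $S_i$ generate a finite dimensional algebra. For
$G\subset\Z$, let $A^\circ_G$ be the algebra generated by the $S_i$ with
$i\in G$, and $A_G$ its norm closure. The elements of $A^\circ:=A^\circ_\Z$ are
called \emph{local}. Each $A_G$ is an AF algebra. So it is nuclear, it has a
tracial state, and its non-zero closed ideals meet $A_G^\circ$ non-trivially.

We say that the chain is
\begin{itemize}
\item \emph{factorized} if $S_iS_{i+1}=S_{i+1}S_i$ for all $i$;
\item \emph{Haag dual} if every element of $A$ commuting with all but finitely
many $S_i$ is local;
\item \emph{homogeneous} if it is equipped with an automorphism $\tau$ such that
$\tau(S_i)=S_{i+1}$.
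\end{itemize}
A homogeneous chain has \emph{purely exponential growth} if, for some
$\kappa,\theta\geq1$,
\begin{equation}\label{eq:growth}
\kappa^{-1}\theta^n\leq\dim A_{[1,n]}\leq\kappa\,\theta^n
\qquad\text{for all }n\geq1 .
\end{equation}
An \emph{equivalence} of homogeneous chains $A$ and $\tilde A$ is a
$*$-isomorphism $\alpha:A\to\tilde A$ with $\alpha(A^\circ)=\tilde A^\circ$ and
$\alpha\tau^N=\tilde\tau^{\tilde N}\alpha$ for some $N,\tilde N\geq1$. Once the
sites are grouped into blocks of length $N$ and $\tilde N$, both $\alpha$ and
$\alpha^{-1}$ have bounded spread; i.e.\ they enlarge supporting intervals by a
bounded amount. Hence equivalences preserve Haag duality and purely exponential
growth.

An abstract spin chain in the sense of \cite{HJJY}, having the covering property
with constant $l$, becomes a chain if we let $S_i$ be the algebra of
$[(i-1)l,(i+1)l)$. Weak algebraic Haag duality as defined there implies Haag
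duality in our sense.
\end{aussage}

\begin{aussage}{\bf Iterated weak wreath products.}\label{as:wreath}
A weak distributive law $\lambda:T\ox S\to S\ox T$ between algebras determines an
idempotent map $\overline\lambda$ on $S\ox T$, whose image is the weak wreath
product \cite{Street}. We use the following source of such laws, see \cite{BGT}
and \cite[Paragraph 1.6]{Bohm}. If $S,T$ are subalgebras of an algebra $R$, and
the multiplication $\pi:S\ox T\to R$ has an $S$-$T$ bimodule section $\iota$,
then $\lambda(b\ox a):=\iota(ba)$ is a weak distributive law with
$\overline\lambda=\iota\pi$.

Suppose that weak distributive laws
$\lambda_{i,i+1}:S_{i+1}\ox S_i\to S_i\ox S_{i+1}$, together with the flip maps
for the non-neighbouring pairs, obey the Yang-Baxter condition. By
\cite[Lemmas 2.7 and 2.9]{Bohm}, the weak wreath product of $S_i,\dots,S_j$ is
the image in $S_i\ox\dots\ox S_j$ of the composite of the idempotents
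$\overline\lambda_{i,i+1},\dots,\overline\lambda_{j-1,j}$. To multiply two of its
elements, one reorders the tensor factors by the laws, multiplies in each $S_k$,
and applies this composite.

We call a chain an \emph{iterated weak wreath product} if there are such laws
for which the multiplication of $A$ maps the weak wreath product of
$S_i,\dots,S_j$ isomorphically onto $A_{[i,j]}$, for all $i<j$. Such a chain is
factorized, because $S_iS_{i+1}=A_{[i,i+1]}$ is closed under the involution.
\end{aussage}

\begin{aussage}{\bf Fusion spin chains.}\label{as:fusion}
For parallel 1-cells of a C*-2-category, we write $Y\prec Z$ if $Y$ is isomorphic
to a summand of a finite multiple of $Z$, and $Y\sim Z$ if $Y\prec Z\prec Y$.
These relations are preserved by horizontal composition and by conjugation. We
denote horizontal composition by juxtaposition on 1-cells and by $\ox$ on
2-cells.

By a \emph{Morita context} we mean a C*-2-category $\cK$ with 0-cells $i\in\Z$
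and compositions $\cK_{ij}\times\cK_{jk}\to\cK_{ik}$ such that
\begin{itemize}
\item each $\cK_{ij}$ is non-zero and semisimple, with finitely many simple
objects up to isomorphism;
\item each 1-cell $Y$ has a conjugate $\overline Y$;
\item $a\cK_{ij}b\neq0$ for all simple summands $a$ of $\one_i$ and $b$ of
$\one_j$.
\end{itemize}
A 1-cell $X\in\cK_{ij}$ is \emph{full} if $Y\prec X$ for all $Y\in\cK_{ij}$.
Given full 1-cells $X_i\in\cK_{i-1,i}$, put $F_{[i,j]}:=\End(X_i\cdots X_j)$.
Since $\one\prec X_i\overline X_i$ and $\one\prec\overline X_iX_i$, tensoring
with identity 2-cells defines embeddings $F_I\to F_J$ for $I\subset J$. The
inductive limit C*-algebra $F(\cK,X)$ is the \emph{fusion spin chain} of these
data. We write $F^\circ$ for the union of the $F_I$.

An indecomposable unitary multifusion category $\cC$ with a full object $V$
gives constant data $\cK_{ij}=\cC$, $X_i=V$. The resulting algebra $F(\cC,V)$
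carries a shift automorphism. Up to grouping of sites, these are the fusion spin
chains of \cite{BJ}.
\end{aussage}

\begin{aussage}{\bf Quasi-bases and correspondences.}\label{as:basis}
A \emph{quasi-basis} for a conditional expectation $E:C\to B$ of C*-algebras is a
finite family $u_a\in C$ such that
\begin{equation}\label{eq:basis}
x=\sum\nolimits_a u_aE(u_a^*x)
\end{equation}
for all $x\in C$, see \cite{Watatani}. Its existence implies that $E$ is
faithful, and every faithful expectation on a finite dimensional C*-algebra has
one. Thus, if $E$ is faithful and $T\subset C$ is a finite dimensional
$*$-subalgebra with $E(T)\subset T$, there are $u_a\in T$ such that
\eqref{eq:basis} holds on $T$. By right $B$-linearity it then holds on $TB$.

A homogeneous chain has \emph{finite index} if there is a conditional
expectation $A\to A_{\Z\setminus\{0\}}$ with a quasi-basis. This is called
rationality in \cite{HJJY}.

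We use the C*-2-category of C*-correspondences which are finitely generated
projective as right modules. Their composite is the algebraic relative tensor
product, and all bimodule maps between them are adjointable. If $E:C\to B$ has a
quasi-basis, then $X={}_BC_C$, with inner product $x^*y$, has the conjugate
$\overline X={}_CC_B$, with inner product $E(x^*y)$, cf.\ \cite{KPW}. The duality
is given by the inclusion $B\to C$ and the multiplication $C\ox_BC\to C$. The
first is isometric and the second is surjective. Surjective 2-cells split, so
$\one\prec X\overline X$ and $\one\prec\overline XX$.
\end{aussage}

\begin{aussage}{\bf The trace representation.}\label{as:trace}
Suppose that a chain $A$ is simple and has a unique tracial state $\tr$. Then it
embeds in the finite factor $M$ that it generates in the GNS representation.
Density in $M$ refers to the norm $\|x\|_2=\tr(x^*x)^{1/2}$. We write $M_G$ for
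the weak closure of $A_G$, and $Y^c$ for the commutant in $M$ of a subset $Y$.

The trace preserving expectation onto a von Neumann subalgebra $P$ is denoted by
$E_P$. If $x$ commutes with a subset of $P$, then so does $E_P(x)$. If a sequence
of subalgebras increases or decreases to $P$, then their expectations converge to
$E_P$ pointwise in $\|\cdot\|_2$. If $P$ is finite dimensional, then $E_{P^c}(x)$
is the average of $u^*xu$ over the unitaries $u\in P$.

Let $P$ be a von Neumann subalgebra, possibly with a different unit, whose
non-zero projections have trace at least $1/n$. Then
\begin{equation}\label{eq:norm}
\dim P\leq n^2\qquad\text{and}\qquad\|x\|^2\leq n\,\|x\|_2^2\quad\text{for }x\in P .
\end{equation}
Indeed, $P$ has at most $n$ mutually orthogonal non-zero projections, and
$x^*x$ dominates $\|x\|^2$ times its top spectral projection.
\end{aussage}

\section{Fusion spin chains as iterated weak wreath products}\label{sec:fusion}

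In this section we derive the properties of fusion spin chains that will turn
out to characterize them. A factorization property of the following kind was
also observed in \cite{Ikeda}.

\begin{lemma}\label{lem:tensor}
In a fusion spin chain put $D_j:=\End(X_j)$. For $i<j$, the multiplication map
$F_{[i,j]}\ox_{D_j}F_{[j,j+1]}\to F_{[i,j+1]}$ is bijective.
\end{lemma}

\begin{proof}
Put $Y=X_i\cdots X_{j-1}$, $Z=X_jX_{j+1}\overline X_{j+1}$ and
$Z'=\overline YYX_j$. Duality identifies the map with the composition map
$$
\Hom(X_j,Z')\ox_{D_j}\Hom(Z,X_j)\to\Hom(Z,Z').
$$
This is natural in $Z$, and bijective when $Z$ is replaced by $X_j$. So it is
bijective whenever $Z\prec X_j$, which holds since $X_j$ is full.
\end{proof}

\begin{proposition}\label{prop:wreath}
With the subalgebras $S_i:=F_{[i,i+1]}$, every fusion spin chain is a chain and
an iterated weak wreath product.
\end{proposition}

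\begin{proof}
By Lemma \ref{lem:tensor},
$S_i\ox_{D_{i+1}}\dots\ox_{D_j}S_j\cong F_{[i,j+1]}$. So the $S_i$ generate, and
the other axioms of a chain are clear. Choose separability elements
$e_k'\ox e_k''\in D_k\ox D_k$, with summation understood. Then
$$
\iota_k:F_{[k-1,k+1]}\to S_{k-1}\ox S_k,\qquad ab\mapsto ae_k'\ox e_k''b
$$
is a well defined bimodule section of the multiplication. By Paragraph
\ref{as:wreath} it gives a weak distributive law $\lambda_{k-1,k}$, whose
idempotent inserts $e_k'\ox e_k''$. These idempotents commute with each other,
and their composite induces a section of the canonical surjection from
$S_i\ox\dots\ox S_j$ onto the above relative tensor product. Hence
multiplication maps their common fixed space bijectively onto $F_{[i,j+1]}$.

By naturality of the flip, the Yang-Baxter condition has to be checked only for
three consecutive indices. Take $a\in S_{k-1}$, $b\in S_k$, $c\in S_{k+1}$, and
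write $cb=\sum_nb_nc_n$ with $b_n\in S_k$, $c_n\in S_{k+1}$. Since $D_{k+1}$
commutes with $S_{k-1}$, the side of the condition that starts with
$\lambda_{k,k+1}$ sends $c\ox b\ox a$ to
$$
\sum\nolimits_n\iota_k(b_ne_{k+1}'a)\ox e_{k+1}''c_n=
\sum\nolimits_n\iota_k(b_na)\,e_{k+1}'\ox e_{k+1}''c_n .
$$
The first expression is fixed by $\overline\lambda_{k-1,k}$, the second is fixed
by $\overline\lambda_{k,k+1}$, and multiplication takes them to $cba$. These
three properties determine the element. The other side has the same properties by
the mirror image argument.

Finally, each step in the product rule of Paragraph \ref{as:wreath} leaves the
product of the tensor factors in $F(\cK,X)$ unchanged. So the above bijection
onto $F_{[i,j+1]}$ is an algebra isomorphism.
\end{proof}

\begin{proposition}\label{prop:haag}
The homogeneous chain $F(\cC,V)$ is simple, Haag dual and of purely exponential
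growth.
\end{proposition}

\begin{proof}
The inclusion $F_{[i,j]}\subset F_{[i-1,j+1]}$ has the multiplicities
$\dim\Hom(d,VcV)$, for simple objects $c,d$. They are all positive, because $\cC$
is indecomposable and $V$ is full. This gives simplicity, and the
Perron--Frobenius theorem gives \eqref{eq:growth}.

Let $x$ commute with $F_J$ for all intervals $J$ disjoint from $I=[i,j]$. We show
that $x\in F_I$. Given $\varepsilon>0$, choose $n\geq1$ and $y\in F_{[i-n,j+n]}$
with $\|x-y\|<\varepsilon$. As $V$ is full, there is an isometry
$v:\one\to V^n$. Writing $1$ for the identity of $V^n$ and $1_I$ for that of
$V^{|I|}$, consider the isometries
$$
u=v\ox1\ox1_I\ox1\ox v,\qquad \tilde u=1\ox v\ox1_I\ox v\ox1 .
$$
The partial isometry $w=\tilde uu^*\in F_{[i-2n,j+2n]}$ is a product of two
elements supported outside $I$. So it commutes with $x$, and
$\|w\hat y-\hat yw\|<2\varepsilon$, where $\hat y=1\ox y\ox1$ represents $y$ in
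$F_{[i-2n,j+2n]}$. Now
$$
\tilde u^*(w\hat y)u=u^*\hat yu=y,\qquad
\tilde u^*(\hat yw)u=\tilde u^*\hat y\tilde u\in1\ox F_I\ox1 .
$$
Hence $x$ is within $3\varepsilon$ of $F_I$.
\end{proof}

\section{The 2-category of a regular chain}\label{sec:reconstruct}

We turn to the converse. In this section we construct a fusion spin chain from
three conditions on the trace representation.

\begin{aussage}{\bf Regular chains.}\label{as:regular}
We call a chain \emph{regular} if
\begin{itemize}
\item[(R1)] $A$ is simple and has a unique tracial state;
\item[(R2)] for each finite interval $I$, the algebra $A_{\Z\setminus I}^c$ is
finite dimensional and contained in $A$;
\item[(R3)] for each $i$, the subspace
$A^\circ_{(-\infty,i]}A^\circ_{(i,\infty)}$ is dense in $M$.
\end{itemize}
For the rest of this section $A$ is a regular chain. Put
$$
P_i:=A_{(i,\infty)}^c,\qquad Q_i:=P_i^c,\qquad T_i:=Q_{i-1}\cap P_{i+1}.
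$$
The $P_i$ increase, the $Q_i$ decrease, and $Q_i^c=P_i$. We have
$A_{(-\infty,i)}\subset P_i$ and $A_{(i,\infty)}\subset Q_i$. Therefore
\begin{equation}\label{eq:sandwich}
S_i\subset T_i\qquad\text{and}\qquad
Q_i\cap P_j\subset A^c_{\Z\setminus[i,j]}\subset A\quad\text{for }i\leq j .
\end{equation}
In particular, these intersections are finite dimensional. Taking adjoints in
(R3) shows that $Q_iP_{i+1}$ is dense in $M$.
\end{aussage}

\begin{lemma}\label{lem:tower}
The expectation $E_{P_i}:P_{i+1}\to P_i$ has a quasi-basis in $T_i$, so that
$P_{i+1}=T_iP_i$. Moreover, $Q_iT_i$ is dense in $Q_{i-1}$.
\end{lemma}

\begin{proof}
The elements of $E_{P_{i+1}}(Q_{i-1})$ commute with $P_{i-1}$, so they lie in
$T_i$. Applying $E_{P_{i+1}}$ to the dense subspace $Q_{i-1}P_i$, we see that
$T_iP_i$ is dense in $P_{i+1}$. We also have $E_{P_i}(T_i)\subset T_i$. By
Paragraph \ref{as:basis}, there are $u_a\in T_i$ for which \eqref{eq:basis} holds
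on $T_iP_i$. By continuity it holds on $P_{i+1}$.

Similarly, $E_{Q_{i-1}}(P_{i+1})$ commutes with $Q_{i+1}$, so it lies in $T_i$.
The last claim follows by applying $E_{Q_{i-1}}$ to $Q_iP_{i+1}$.
\end{proof}

Consequently the correspondences $X_i:={}_{P_{i-1}}(P_i)_{P_i}$ have conjugates.
Multiplication identifies $X_i\cdots X_j$ with ${}_{P_{i-1}}(P_j)_{P_j}$, whose
endomorphisms are left multiplications. Thus
\begin{equation}\label{eq:end}
\End(X_i\cdots X_j)=Q_{i-1}\cap P_j ,
\end{equation}
and tensoring with an identity 2-cell on either side becomes an inclusion of
subalgebras of $M$.

\begin{lemma}\label{lem:absorb}
For all $i$, we have $X_iX_{i+1}\overline X_{i+1}\prec X_i$ and
$\overline X_iX_iX_{i+1}\prec X_{i+1}$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_d$ be a linear basis of $T_i$. The first correspondence is
${}_{P_{i-1}}(P_{i+1})_{P_i}$. By Lemma \ref{lem:tower}, it is the image of
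$X_i^{\oplus d}$ under the bimodule map $(x_a)\mapsto\sum_at_ax_a$. This proves
the first relation.

The second correspondence is $P_i\ox_{P_{i-1}}P_{i+1}$. Consider the bimodule map
$$
\mu:P_i\ox_{P_{i-1}}P_{i+1}\to X_{i+1}^{\oplus d},\qquad
x\ox y\mapsto(xt_ay)_a .
$$
We claim that it is injective. Suppose that $\sum_kx_kby_k=0$ for all $b\in T_i$.
Since $Q_i$ commutes with the $x_k$, the same holds for $b\in Q_iT_i$. By Lemma
\ref{lem:tower} it then holds for all $b\in Q_{i-1}$. So for every $x\in P_i$ and
every unitary $u\in A_{[i,n]}\subset Q_{i-1}$,
$$
\sum\nolimits_k u^*xx_ku\,y_k=0 .
$$
Average over $u$ and let $n\to\infty$. The algebras $A_{[i,n]}^c$ decrease to
$P_{i-1}$, so we obtain $\sum_kE_{P_{i-1}}(xx_k)y_k=0$. If $(u_a)$ is a
quasi-basis for $E_{P_{i-1}}:P_i\to P_{i-1}$, it follows that
$$
\sum\nolimits_kx_k\ox y_k=
\sum\nolimits_au_a\ox\sum\nolimits_kE_{P_{i-1}}(u_a^*x_k)y_k=0 ,
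$$
as claimed. By \eqref{eq:end}, $\mu\mu^*$ lies in a finite dimensional algebra.
So $\mu^*\mu$ has finite spectrum and, being injective, it is invertible. Then
$\mu(\mu^*\mu)^{-1/2}$ is an isometric 2-cell, which proves the second relation.
\end{proof}

\begin{theorem}\label{thm:reconstruct}
For a regular chain $A$, the $X_i$ are full 1-cells of a Morita context $\cK$.
There is a $*$-isomorphism $A\cong F(\cK,X)$ taking $T_i$ onto $F_{[i,i+1]}$, and
hence $S_i$ into $F_{[i,i+1]}$.
\end{theorem}

\begin{proof}
Put $U_i=\overline X_iX_i$ and $\tilde U_i=X_{i+1}\overline X_{i+1}$. Lemma
\ref{lem:absorb} gives $U_i\tilde U_i\prec U_i$ and
$U_i\tilde U_i\prec\tilde U_i$. Since $\one\prec U_i$ and $\one\prec\tilde U_i$,
it follows that $U_i\sim U_i\tilde U_i\sim\tilde U_i$. Using the lemma again, and
then conjugation, we get
\begin{equation}\label{eq:absorb}
X_iU_i\sim X_i,\quad U_iX_{i+1}\sim X_{i+1},\quad
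U_i\overline X_i\sim\overline X_i,\quad
\overline X_{i+1}U_i\sim\overline X_{i+1}.
\end{equation}
Put $W_{ii}=U_i$, and for $i<j$ put $W_{ij}=X_{i+1}\cdots X_j$ and
$W_{ji}=\overline{W_{ij}}$. In a composable word in the letters $X_k$ and
$\overline X_k$, an adjacent pair of mutually conjugate letters can be replaced,
up to $\sim$, by some $U_k$. By \eqref{eq:absorb}, this is absorbed by any
neighbouring letter. Hence $W_{ij}W_{jk}\sim W_{ik}$ for all $i,j,k$.

Let $\cK_{ij}$ be the category of the $P_i$-$P_j$ correspondences $Y$ with
$Y\prec W_{ij}$. These categories contain the identity 1-cells, and they are
closed under composition and conjugation. The algebra $\End(W_{ij})$ is finite
dimensional: for $i\neq j$ by \eqref{eq:end} and conjugation, and for $i=j$
because $\End(U_i)\cong\Hom(X_i,X_iU_i)$ and $X_iU_i\prec X_i$. So $\cK_{ij}$ is
semisimple with finitely many simple objects, and $X_i$ is full.

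Let $z\in P_i$ and $z'\in P_j$ be non-zero central projections. As $M$ is a
factor and $\bigcup_kP_k$ is dense, $zP_kz'\neq0$ for some $k>i,j$. Since
${}_{P_i}(P_k)_{P_j}\cong W_{ik}W_{kj}$ belongs to $\cK_{ij}$, the last axiom of
a Morita context holds.

By \eqref{eq:end}, $F(\cK,X)$ is the norm closure of the union of the algebras
$Q_{i-1}\cap P_j$. By \eqref{eq:sandwich}, this union lies between $A^\circ$ and
$A$.
\end{proof}

If $A$ is homogeneous, all $X_i$ can be identified with one correspondence $X$.
In general $X$ does not belong to the multifusion category generated by
$\overline XX$. We correct this by passing to a power of the translation.

\begin{theorem}\label{thm:homogeneous}
For a regular homogeneous chain $A$, there are an indecomposable unitary
multifusion category $\cC$, a full object $V$, an integer $N\geq1$ and a
$*$-isomorphism $A\cong F(\cC,V)$ which takes $A^\circ$ into $F^\circ$ and
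$\tau^N$ to the shift.
\end{theorem}

\begin{proof}
The automorphism $\tau$ preserves the unique trace. So it extends to $M$, and
$\tau(P_i)=P_{i+1}$. Identify $P_i$ with $P_0$ through $\tau^i$. Then the $X_i$
become one $P_0$-$P_0$ correspondence $X$, and $\tau$ becomes the shift of the
algebras \eqref{eq:end}. The category $\cK_{ij}$ becomes a category $\cC_{j-i}$
of such correspondences, with $\cC_m\cC_n\subset\cC_{m+n}$. In particular,
$\cC:=\cC_0$ is an indecomposable unitary multifusion category and each $\cC_n$
is a $\cC$-bimodule category.

The induced bimodule functor $\cC_m\boxtimes_\cC\cC_n\to\cC_{m+n}$ is an
equivalence. To see this, recall that the relative tensor product is generated
under sums and summands by the objects $Y\boxtimes Z$, and that
$$
\Hom(Y\boxtimes Z,Y'\boxtimes Z')=
\bigoplus\nolimits_c\Hom(Y,Y'c)\ox\Hom(cZ,Z'),
$$
where $c$ runs over the simple objects of $\cC$, cf.\ \cite{BBJ}. Duality
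identifies the map from this space to $\Hom(YZ,Y'Z')$ with the composition map
$$
\bigoplus\nolimits_c\Hom(\overline{Y'}Y,c)\ox\Hom(c,Z'\overline Z)
\to\Hom(\overline{Y'}Y,Z'\overline Z),
$$
which is bijective since $\overline{Y'}Y\in\cC$. So the functor is fully
faithful. It is essentially surjective because $W_{ij}W_{jk}\sim W_{ik}$.

Thus $n\mapsto[\cC_n]$ is a homomorphism from $\Z$ to the Brauer--Picard group of
$\cC$; i.e.\ the group of equivalence classes of invertible $\cC$-bimodule
categories. For a fusion category this group is finite, by
\cite[Theorem 4.15]{ENO:homotopy}. It is Morita invariant, and $\cC$ is Morita
equivalent to any of its diagonal components, which are fusion categories. So
there is an equivalence of bimodule categories $\cC\to\cC_N$ for some $N\geq1$.

Let $g$ be the image of $\one$. Then $Y\mapsto Yg$ and $Y\mapsto gY$ are
equivalences $\cC\to\cC_N$, and there are natural isomorphisms
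$\beta_Y:gY\to Yg$ with
\begin{equation}\label{eq:half}
\beta_{YZ}=(1_Y\ox\beta_Z)(\beta_Y\ox1_Z).
\end{equation}
We may take $\beta$ unitary. Indeed, $\beta_Y^*\beta_Y=1_g\ox h_Y$ for a positive
natural automorphism $h$ of the identity functor of $\cC$, and \eqref{eq:half}
gives $h_{YZ}=h_Y\ox h_Z$. So the unitaries $\beta_Y(1_g\ox h_Y^{-1/2})$ are
natural and satisfy \eqref{eq:half}. Moreover, the equivalence $Y\mapsto Yg$ has
the right adjoint $Z\mapsto Z\overline g$, so the unit $\one\to g\overline g$ is
invertible. Therefore composing with $g$ on the right is fully faithful on every
$\cC_n$.

Since $X^N$ is full in $\cC_N$, it is unitarily isomorphic to $Vg$ for a full
object $V$ of $\cC$. Let $w_n:(Vg)^n\to V^ng^n$ be the unitary which moves each
$g$ to the right past the copies of $V$, by means of $\beta$. We obtain
$*$-isomorphisms
$$
\End(V^n)\to\End((Vg)^n),\qquad f\mapsto w_n^*(f\ox1_{g^n})w_n .
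$$
For a suitable unitary $\gamma:g^nVg\to Vg^{n+1}$, we have
$$
w_{n+1}=(1_{V^n}\ox\gamma)(w_n\ox1_{Vg})
=(1_V\ox\beta_{V^n}\ox1_{g^n})(1_{Vg}\ox w_n).
$$
By the first expression these isomorphisms are compatible with
$f\mapsto f\ox1$. By the second one and naturality of $\beta$, they are
compatible with $f\mapsto1\ox f$. They do not depend on the position of the
interval. Together with Theorem \ref{thm:reconstruct}, they yield the claim.
\end{proof}

We call an isomorphism as in Theorem \ref{thm:homogeneous} a \emph{fusion
envelope} of the homogeneous chain $A$.

\section{Factorized chains}\label{sec:factorized}

In the next two lemmas, $A$ is a factorized chain with trivial centre and
$\dim S_i\leq m$ for all $i$. Since $S_iS_j=S_jS_i$ for all $i,j$, we have
\begin{equation}\label{eq:permute}
A^\circ_{G\cup G'}=A^\circ_GA^\circ_{G'}\qquad\text{and}\qquad
\dim A_\Omega\leq m^{|\Omega|}
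\end{equation}
for all subsets $G,G'$ and all finite subsets $\Omega$ of $\Z$.

\begin{lemma}\label{lem:simple}
The algebra $A$ is simple and has a unique tracial state.
\end{lemma}

\begin{proof}
Let $I=[i,j]$ and $0\neq a\in A_I$. Put $C=A_{[i-1,j+1]}$ and
$B=A^\circ_{\Z\setminus[i-1,j+1]}$. Then $B$ commutes with $a$, and
$A^\circ=CB=BC$. Hence
$$
A^\circ aA^\circ=CBaBC=CaBC=(CaC)B .
$$
So the unit $z$ of the ideal $CaC$ of $C$ is a left unit for $A^\circ aA^\circ$.
In particular, $zyz=yz$ for all $y\in A^\circ$. Taking adjoints shows that $z$ is
central in $A$. Thus $z=1$ and $CaC=C$, which implies simplicity.

Now let $a$ be a non-zero central projection of $A_I$, and $W$ a simple
$C$-module. By the above and \eqref{eq:permute},
$W=CaW=A_{\{i-1,j+1\}}aW$. So $\dim W\leq m^2\dim aW$. It follows that every
tracial state of $A$ is at least $m^{-2}$ at $a$. Any two tracial states
$\phi,\psi$ are proportional on each simple block of $A_I$. Hence
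$\psi\leq m^2\phi$ on every $A_I$, and so on $A$. Taking $\phi$ extremal gives
$\psi=\phi$.
\end{proof}

\begin{lemma}\label{lem:holes}
Let $\Omega\subset\Z$ be finite.
\begin{itemize}
\item[(1)] Every non-zero projection in $A_{\Z\setminus\Omega}^c$ has trace at
least $m^{-|\Omega|}$.
\item[(2)] If $G\supset\Z\setminus\Omega$, then
$M_G\cap A^c_{\Z\setminus\Omega}\subset A_G$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $q$ be such a projection. By \eqref{eq:permute},
$A^\circ qL^2(M)=A_\Omega qL^2(M)$. This space is dense in $L^2(M)$, because $M$
is a factor. So $1$ is the supremum of the range projections of the elements
$sq$, where $s$ runs over a basis of $A_\Omega$. Each of them has trace at most
$\tr(q)$, whence $1\leq m^{|\Omega|}\tr(q)$.

(2) Take $x\in M_G\cap A^c_{\Z\setminus\Omega}$. For $n$ with
$\Omega\subset[-n,n]$, let $x_n$ be the expectation of $x$ onto
$A_{G\cap[-n,n]}$. It commutes with the subalgebra $A_{[-n,n]\setminus\Omega}$
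since $x$ does. It commutes with $S_k$ for $|k|\geq n+2$ since it lies in
$A_{[-n,n]}$. So
$$
x-x_n\in A^c_{\Z\setminus\Omega_n},\qquad\text{where }
\Omega_n=\Omega\cup\{-n-1,n+1\}.
$$
The size of $\Omega_n$ does not depend on $n$. By part (1) and \eqref{eq:norm},
$$
\|x-x_n\|^2\leq m^{|\Omega|+2}\,\|x-x_n\|_2^2\to0 .
$$
Hence $x\in A_G$.
\end{proof}

\begin{theorem}\label{thm:factorized}
Let $A$ be a factorized chain, for instance an iterated weak wreath product, with
trivial centre and with $\dim S_i\leq m$ for all $i$.
\begin{itemize}
\item[(1)] There is a $*$-isomorphism from $A$ onto a fusion spin chain
$F(\cK,X)$ which takes each $S_i$ into $F_{[i,i+1]}$, and
$\dim F_{[i,i+1]}\leq m^6$.
\item[(2)] If $A$ is homogeneous, then it has a fusion envelope and it has finite
index.
\end{itemize}
\end{theorem}

\begin{proof}
The chain is regular. Indeed, (R1) is Lemma \ref{lem:simple}; (R2) follows from
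Lemma \ref{lem:holes}, with $G=\Z$, and \eqref{eq:norm}; and (R3) follows from
\eqref{eq:permute}. So Theorems \ref{thm:reconstruct} and \ref{thm:homogeneous}
apply. The bound on the dimension holds because
$T_i\subset A^c_{\Z\setminus[i-1,i+1]}$.

For the last claim, put $G=\Z\setminus\{0\}$, $E=E_{M_G}$ and
$T=A^c_{\Z\setminus[-1,1]}$. Then $S_0\subset T\subset A$, and
$E(T)\subset T\cap M_G\subset A_G$ by Lemma \ref{lem:holes}. Since
$A^\circ=S_0A_G^\circ$, the subspace $TA_G$ is norm dense in $A$. So $E$ maps $A$
onto $A_G$, and Paragraph \ref{as:basis} gives a quasi-basis in $T$.
\end{proof}

Every simple quotient of a factorized chain is a factorized chain with trivial
centre. So if the centre of $A$ is arbitrary, part (1) applies to each of its
simple quotients.

\section{Chains of purely exponential growth}\label{sec:growth}

In this section no exchange relation between neighbours is assumed. Instead, $A$
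is a homogeneous chain obeying \eqref{eq:growth}, whose \emph{half-line algebras}
$A_{(-\infty,0)}$ and $A_{(0,\infty)}$ are simple and have unique tracial states.
The translates of $A_{(-\infty,0)}$ form an increasing sequence with dense union
in $A$. So (R1) holds, and we use the notation of Paragraph \ref{as:trace}. For
the dimension $\dim_PH$ of a right module $H$ over a finite factor $P$, and for
the basic construction, we refer to \cite{Jones:index}.

\begin{aussage}{\bf Counting dimensions.}
A unital simple C*-algebra is central simple as an algebra. So, together with any
algebra commuting with it, it generates the algebraic tensor product. Applying
this to the translates of $A_{(-\infty,0)}$, we see that for finite $G$ the
algebra $A_G$ is the tensor product of the algebras of the maximal subintervals
of $G$. Put $\kappa_f=\kappa^{f+2}\theta^f$. For a finite interval $I$ and a
subset $\Omega\subset I$ with at most $f$ elements, \eqref{eq:growth} gives
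\begin{equation}\label{eq:count}
\dim A_I\leq\kappa_f\dim A_{I\setminus\Omega}.
\end{equation}

For a finite dimensional C*-algebra $C$, let $\rho_C$ be the normalized trace of
the regular representation. If $C\subset D$, then $C$ is a $C$-submodule of $D$.
So $(\dim D)\rho_D\geq(\dim C)\rho_C$ on the positive elements of $C$. Apply this
to $D=A_{[-k,k]}$ and $C=A_G$, where $k$ is large and $G$ arises from $[-k,k]$ by
removing $\Omega$ and the two neighbours of $I$. Then $A_{I\setminus\Omega}$ is a
tensor factor of $C$, so $\rho_C$ restricts to $\rho_{A_{I\setminus\Omega}}$. By
uniqueness of the trace, $\rho_D\to\tr$ pointwise on $A^\circ$ as $k\to\infty$.
Using \eqref{eq:count}, we conclude that
\begin{equation}\label{eq:regular}
\tr(x)\geq\kappa_{f+2}^{-1}\,\rho_{A_{I\setminus\Omega}}(x)
\qquad\text{for all positive }x\in A_{I\setminus\Omega}.
\end{equation}
\end{aussage}

Let $\Omega$ be finite and non-empty, and put
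$C_\Omega=A_{[\min\Omega,\max\Omega]\setminus\Omega}$. The algebra
$M_{\Z\setminus\Omega}$ is the tensor product of $C_\Omega$ with the weak closures
of two translated half-line algebras. These closures are factors, so its centre
is that of $C_\Omega$. The next lemma provides the estimate of Lemma
\ref{lem:holes} on one central summand.

\begin{lemma}\label{lem:corner}
Let $1\leq|\Omega|\leq f$ and $P=M_{\Z\setminus\Omega}$. There is a minimal
central projection $p=p_\Omega$ of $C_\Omega$ with the following properties.
\begin{itemize}
\item[(1)] $\dim_{Pp}L^2(M)p\leq2\kappa_f$.
\item[(2)] Let $M_1\supset M$ be a finite factor with $[M_1:M]\leq n$, for an
integer $n$. Then every non-zero projection $q\leq p$ of $M_1$ commuting with $P$
has trace at least $1/(2n\kappa_f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For large $k$, put $D_k=A_{[-k,k]}$ and $B_k=A_{[-k,k]\setminus\Omega}$. Let
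$z_k$ be the sum of those minimal central projections $w$ of $B_k$ for which
$$
\dim D_kw\leq2\kappa_f\dim B_kw .
$$
Then $2\kappa_f\dim B_k(1-z_k)\leq\dim D_k\leq\kappa_f\dim B_k$, by
\eqref{eq:count}. So $\rho_{B_k}(z_k)\geq1/2$, and
$\tr(z_k)\geq1/(2\kappa_{f+2})$ by \eqref{eq:regular}. Pass to a subsequence
along which $z_k$ converges weakly. The limit $z$ is a non-zero positive central
element of $P$. Choose $p$ such that $zp=tp$ with $t>0$.

Take $x_1,\dots,x_l\in A^\circ p$, and consider the Gram matrices
$$
\Gamma_k=\big(E_{B_k}(x_a^*x_b)\big)_{a,b},\qquad
\Gamma=\big(E_P(x_a^*x_b)\big)_{a,b}.
$$
Their entries lie in $B_kp$ and in $Pp$, respectively. Denote by $s_k$ and $s$
their support projections, and by $\Tr$ the sum of the traces of the diagonal
entries of a matrix. For large $k$, the right $B_k$-module $s_kB_k^{\oplus l}$ is
isomorphic to $\sum_ax_aB_k\subset D_k$. So for each minimal central projection
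$w\leq z_kp$ of $B_k$,
$$
\frac{\Tr(ws_k)}{\tr(w)}=\frac{\dim(s_kB_k^{\oplus l}w)}{\dim B_kw}
\leq\frac{\dim D_kw}{\dim B_kw}\leq2\kappa_f .
$$
Summing over $w$, we get for each $\varepsilon>0$
$$
\Tr\big(z_k\Gamma_k(\Gamma_k+\varepsilon)^{-1}\big)\leq\Tr(z_ks_k)
\leq2\kappa_f\tr(z_kp).
$$
The $\Gamma_k$ are uniformly bounded and converge to $\Gamma$ in $\|\cdot\|_2$.
So the limit $k\to\infty$ gives
$t\Tr\big(\Gamma(\Gamma+\varepsilon)^{-1}\big)\leq2\kappa_ft\tr(p)$. Letting
$\varepsilon\to0$, we obtain $\Tr(s)/\tr(p)\leq2\kappa_f$. The left hand side is
the dimension over $Pp$ of the closure of $\sum_ax_aP$. These submodules form a
directed family with dense union in $L^2(M)p$, which proves (1).

(2) As a right $M$-module, $L^2(M_1)$ embeds in $L^2(M)^{\oplus n}$. Moreover,
$Pp\cong Pq$ is a subfactor of $qM_1q$. Hence
$$
\frac1{\tr(q)}=\dim_{qM_1q}L^2(M_1)q\leq\dim_{Pp}L^2(M_1)q
\leq n\dim_{Pp}L^2(M)p\leq2n\kappa_f ,
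$$
as stated.
\end{proof}

We have no control over the other central summands. In the next two lemmas,
simplicity makes this unnecessary.

\begin{lemma}\label{lem:R2}
The chain $A$ satisfies {\rm(R2)}.
\end{lemma}

\begin{proof}
Let $I$ be a finite interval and $B=A_{\Z\setminus I}$. As $C_I=\mathbb C$, we
have $p_I=1$. So $B^c$ is finite dimensional, by \eqref{eq:norm} and Lemma
\ref{lem:corner} with $M_1=M$.

Take $x\in B^c$. For $n$ with $I\subset[-n,n]$, put
$$
x_n=E_{A_{[-n,n]}}(x),\qquad\Omega=I\cup\{-n-1,n+1\},\qquad p=p_\Omega .
$$
Note that $p\in A_{[-n,n]\setminus I}\subset B$. As in the proof of Lemma
\ref{lem:holes}, $x-x_n$ commutes with $M_{\Z\setminus\Omega}$. Applying Lemma
\ref{lem:corner} and \eqref{eq:norm} to the algebra $M_{\Z\setminus\Omega}^c\,p$,
we get
\begin{equation}\label{eq:corner}
\|(x-x_n)p\|^2\leq2\kappa_{|I|+2}\,\|x-x_n\|_2^2 .
\end{equation}
The algebra $B$ is the tensor product of two simple AF algebras, so it is simple.
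Hence there are finitely many $v_a\in B$ with $\sum_av_apv_a^*=1$. The map
$\Psi_n(y)=\sum_av_apypv_a^*$ on $M$ is unital and completely positive, so it is
a contraction. It maps $A$ into $A$, and it fixes $x$ because $x$ commutes with
$B$. Therefore
$$
\|x-\Psi_n(x_n)\|=\|\Psi_n((x-x_n)p)\|\leq\|(x-x_n)p\|.
$$
By \eqref{eq:corner} this tends to $0$, so $x\in A$.
\end{proof}

\begin{lemma}\label{lem:R3}
For some $s\geq0$, the subspace $A^\circ_{(-\infty,s]}A^\circ_{(0,\infty)}$ is
dense in $M$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:corner}, the subfactor $P=M_{\Z\setminus\{0\}}$ has finite
index in $M$. So the commutant $M_1$ of the right action of $P$ on $L^2(M)$ is a
finite factor containing $M$ with finite index. Let $e_r\in M_1$ be the
projection onto the closure of $A_{[-r,r]}P$. These projections increase to $1$.

The range of $e_r$ is invariant under left multiplication by $A_{[-r,r]}$. It is
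also invariant under $S_k$ for $|k|\geq r+2$, since such an $S_k$ commutes with
$A_{[-r,r]}$ and lies in $P$. So $e_r$ commutes with $M_{\Z\setminus\Omega}$, for
$\Omega=\{-r-1,r+1\}$. Thus $(1-e_r)p_\Omega$ is a projection to which part (2)
of Lemma \ref{lem:corner} applies with $f=2$, unless it is zero. Its trace tends
to $0$ as $r\to\infty$, so it is zero for some $r$. For this $r$, we have
$p_\Omega L^2(M)\subset e_rL^2(M)$.

Since $A$ is simple, $1\in A_{[-s,s]}\,p_\Omega\,A_{[-s,s]}$ for some $s\geq r$.
Then
$$
L^2(M)=A_{[-s,s]}\,p_\Omega L^2(M)\subset A_{[-s,s]}\,e_rL^2(M)\subset e_sL^2(M).
$$
This says that $A_{[-s,s]}A^\circ_{(-\infty,0)}A^\circ_{(0,\infty)}$ is dense,
and the claim follows.
\end{proof}

\begin{theorem}\label{thm:growth}
Let $A$ be a homogeneous chain whose half-line algebras are simple and have
unique tracial states. If $A$ has purely exponential growth, then it has a fusion
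envelope.
\end{theorem}

\begin{proof}
With $s$ as in Lemma \ref{lem:R3}, put $N=s+1$ and
$\tilde S_k=A_{[kN+1,(k+1)N+s]}$. Non-neighbouring ones among these algebras
commute. So they form a homogeneous chain $\tilde A$ with translation $\tau^N$,
which has the same C*-algebra and the same local elements as $A$. We have
$$
\tilde A_{\Z\setminus[i,j]}=A_{\Z\setminus[(i+1)N,(j+1)N]},\quad
\tilde A^\circ_{(-\infty,-1]}=A^\circ_{(-\infty,s]},\quad
\tilde A^\circ_{(-1,\infty)}=A^\circ_{(0,\infty)}.
$$
By Lemmas \ref{lem:R2} and \ref{lem:R3} and homogeneity, $\tilde A$ is regular.
Theorem \ref{thm:homogeneous} gives a fusion envelope of $\tilde A$, and it is
also one of $A$.
\end{proof}

\section{The factorization problem for spin chains}\label{sec:characterize}

A fusion envelope maps $A^\circ$ onto a norm dense subalgebra of $F^\circ$. In
this section we determine when a homogeneous chain is equivalent to a fusion spin
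chain. We start by showing that finite index leads to a factorization. We use
the following result of Izumi \cite[Theorem 3.3]{Izumi}: if a conditional
expectation from a simple unital C*-algebra onto a subalgebra $B$ has a
quasi-basis, then $B$ is a finite direct sum of simple C*-algebras.

\begin{lemma}\label{lem:index}
A simple, Haag dual, homogeneous chain of finite index is equivalent to a
factorized homogeneous chain.
\end{lemma}

\begin{proof}
Put $L=A_{(-\infty,0)}$, $R=A_{(0,\infty)}$ and $B=A_{\Z\setminus\{0\}}$, and let
$E:A\to B$ have the quasi-basis $(u_a)$. Let $D[i,j]$ be the commutant of
$A_{\Z\setminus[i,j]}$ in $A$. It increases with the interval and contains
$A_{[i+1,j-1]}$. By Haag duality it is a Banach space of at most countable linear
dimension, so it is finite dimensional. For $i\leq0\leq j$, we have
$E(D[i,j])\subset B\cap D[i,j]$. We claim that
\begin{equation}\label{eq:slice}
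B\cap D[i,j]\subset D[i,0]\,D[0,j].
\end{equation}

Let $J$ be a closed ideal of $L$. By Izumi's theorem, the ideal $\overline{JR}$
of $B$ has a unit. An approximate unit of $J$ is also one of $\overline{JR}$, so
it converges to this unit in norm. Thus each closed ideal of $L$ is generated by
one of the finitely many central projections of $B$. It follows that $L$, and
likewise $R$, is a finite direct sum of simple algebras. Hence $B$ is the direct
sum of the algebras $Bpq\cong Lp\ox Rq$, where $p\in L$ and $q\in R$ are minimal
central projections with $pq\neq0$.

Take $y\in B\cap D[i,j]$. The slices of $ypq$ in $Lp$ commute with
$A_{(-\infty,i)}$ and with $R$, so they lie in $D[i,0]$. Similarly, its slices in
$Rq$ lie in $D[0,j]$. These spaces are finite dimensional, so
$ypq\in D[i,0]\,D[0,j]$. This proves \eqref{eq:slice}.

If $s_a$ are local elements sufficiently close to the $u_a$, then the map
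$x\mapsto\sum_as_aE(u_a^*x)$ on $A$ is invertible. So $A=D[-r,r]B$ for some
$r\geq1$, and by Paragraph \ref{as:basis} there is a quasi-basis in $D[-r,r]$.
For $i\leq-r$ and $j\geq r$, we obtain from \eqref{eq:basis} and \eqref{eq:slice}
that $D[i,j]\subset D[-r,r]\,D[i,0]\,D[0,j]$. Therefore
\begin{equation}\label{eq:dual}
D[i,j]=D[i,r]\,D[-r,j].
\end{equation}
A translate of this identity reads $D[i,j]=D[i,i+2r+1]\,D[i+1,j]$, for
$j-i\geq2r+2$. Choose $h\geq0$ with $D[0,2r+1]\subset A_{[-h,2r+1+h]}$. By
induction, $D[i,j]\subset A_{[i-h,j+h]}$ whenever $j-i\geq2r+1$.

Now put $N=2r+2h+2$ and $\tilde S_k=D[kN-r,(k+1)N+r]$. By the last inclusion,
non-neighbouring ones commute. They generate $A^\circ$, and $\tau^N$ shifts them.
By \eqref{eq:dual}, $\tilde S_{-1}\tilde S_0$ is a $*$-algebra. So they form a
factorized homogeneous chain, and the identity of $A$ is an equivalence.
\end{proof}

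\begin{theorem}\label{thm:characterize}
For a homogeneous chain $A$, conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} below
are equivalent, and they imply {\rm(iv)}. If the half-line algebras of $A$ are
simple and have unique tracial states, then all four are equivalent.
\begin{itemize}
\item[(i)] $A$ is equivalent to $F(\cC,V)$, for an indecomposable unitary
multifusion category $\cC$ and a full object $V$.
\item[(ii)] $A$ is Haag dual, has trivial centre, and is equivalent to a
homogeneous chain which is an iterated weak wreath product.
\item[(iii)] $A$ is Haag dual, simple, and equivalent to a homogeneous chain of
finite index.
\item[(iv)] $A$ is Haag dual and has purely exponential growth.
\end{itemize}
\end{theorem}

\begin{proof}
Note first that a fusion envelope $\alpha$ of a Haag dual chain is an
equivalence. Indeed, $\alpha$ takes $\tau^N$ to the shift, so each element of
$F^\circ$ commutes with all but finitely many $\alpha(S_i)$. Hence it lies in
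$\alpha(A^\circ)$.

\underline{(i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iv).} These follow from
Propositions \ref{prop:wreath} and \ref{prop:haag}.

\underline{(ii)$\Rightarrow$(iii).} An iterated weak wreath product is
factorized. So Lemma \ref{lem:simple} and Theorem \ref{thm:factorized} apply.

\underline{(iii)$\Rightarrow$(i).} By Lemma \ref{lem:index}, $A$ is equivalent to
a factorized homogeneous chain. This chain is Haag dual with trivial centre, so
its fusion envelope from Theorem \ref{thm:factorized} is an equivalence.

\underline{(iv)$\Rightarrow$(i).} Under the stated hypothesis, Theorem
\ref{thm:growth} gives a fusion envelope, and it is an equivalence.
\end{proof}

\begin{aussage}{\bf If Haag duality fails.}
The following example shows that a fusion envelope need not be an equivalence,
even for a wreath product in the strict sense. Let $c_k$, $k\in\Z$, be
self-adjoint generators of the Clifford C*-algebra, with
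$c_kc_l+c_lc_k=2\delta_{kl}$. Its even part $A$ is the observable algebra of the
Ising chain, and it is simple. Fix $0<t<1$ and put
$$
\gamma_k=c_k+tc_{k+1},\qquad\tau(c_k)=c_{k+2}.
$$
Let $S_i$ be the even part of the algebra generated by
$\gamma_{2i},\gamma_{2i+1},\gamma_{2i+2}$. Non-neighbouring $S_i$ involve
disjoint sets of the $c_k$, so they commute. They generate $A$, because the
series $c_k=\sum_{n\geq0}(-t)^n\gamma_{k+n}$ converges in norm.

The even ordered monomials in $\gamma_{2i},\dots,\gamma_{2j+2}$ are a basis of the
even part of the algebra that these elements generate. By inserting the scalars
$\gamma_{2k}^2=1+t^2$ where needed, each of them can be written as an element of
$S_i\cdots S_j$. So the multiplication map $S_i\ox\dots\ox S_j\to A_{[i,j]}$ is a
surjection between spaces of dimension $4^{j-i+1}$, hence a bijection. The
resulting reordering maps are distributive laws, and they obey the Yang-Baxter
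condition by injectivity. Thus $A$ is an iterated wreath product with trivial
centre.

The element $c_0c_1$ commutes with all but finitely many $S_i$. Suppose that it
is local. Under the usual linear identification of the Clifford algebra with the
exterior algebra, $c_0\wedge c_1$ then lies in $\bigwedge^2W$, where $W$ is
spanned by finitely many $\gamma_k$. This forces $c_0\in W$. But every non-zero
element of $W$ involves at least two of the $c_k$. So the chain is not Haag dual,
and by Proposition \ref{prop:haag} it is not equivalent to any $F(\cC,V)$.
\end{aussage}

\begin{aussage}{\bf Weak Hopf symmetry.}
By a theorem of Hayashi and Szlach\'anyi, every multifusion category is
equivalent to the category of finite dimensional modules over a finite
dimensional semisimple weak Hopf algebra $H$, see \cite[Section 2.5]{ENO}. So the
local algebras of the fusion envelopes in Theorems \ref{thm:factorized} and
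\ref{thm:growth} are the algebras $\End_H(V^n)$ of $H$-invariant operators on the
monoidal powers of an $H$-module $V$. Moreover, the relation
$X_i\overline X_iX_i\sim X_i$ in \eqref{eq:absorb} says that each inclusion
$P_{i-1}\subset P_i$ has depth two. This is the class of inclusions that is
related to weak Hopf C*-algebras in \cite{NSW} and \cite{NV}.
\end{aussage}

\end{document}
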